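\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{\bf The Optimal Randomized Competitive Ratio for\\
Online Scheduling on Two Uniform Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best competitive ratio of randomized online algorithms for
minimizing makespan on two uniform machines. Taken over all speed ratios, it is
the value of an explicit max-min expression and equals $1.50084\ldots$. This
closes the gap $[1.5,\,1.52778]$ left by Epstein, Noga, Seiden, Sgall and
Woeginger in 1999. We also obtain the exact competitive ratio for each speed
ratio in $[1.963,2]$. Both results rest on finding the best negative dependence
among the decisions to use the slow machine.
\end{abstract}

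\noindent{\bf keywords.}\quad Online scheduling, Randomized algorithm,
Uniform machines, Negative dependence

\section{Introduction}

This paper settles the randomized competitive ratio of the online version of
$Q2||C_{\max}$, the smallest case of makespan minimization on machines of
different speeds.

The problem is as follows. There is a fast machine and a slow machine, with a
known speed ratio $s\ge1$. A job of size $x>0$ takes time $x$ on the former and
time $sx$ on the latter. Jobs arrive one by one, and each is assigned to a
machine, irrevocably and without preemption, before the next is revealed. The
makespan is the larger of the two completion times. A randomized algorithm is
\emph{$c$-competitive} if, on every fixed job sequence, its expected makespan is
at most $c$ times the optimal makespan $\mathrm{OPT}$. Let $R(s)$ be the infimum
of the achievable ratios, and let $R^*=\sup_{s\ge1}R(s)$.

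For deterministic algorithms the corresponding constant is $(1+\sqrt5)/2$, and it
is attained by list scheduling \cite{cs80,enssw}. For randomized algorithms,
Bartal et al.\ \cite{bfkv} proved $R(1)=4/3$. Epstein et al.\ \cite{enssw} proved
that $R(s)=1+1/s$ for $s\ge2$, that randomization helps for all $s<2$, and that
\[1.5\le R^*\le1.52778.\]
To our knowledge neither bound has been improved since. The upper bound is still
the one quoted in the recent work of Chen and Xiao \cite{cx26}.

Our main contribution is the exact value of $R^*$. Throughout, $g=s+1$. Let $\psi$
be the piecewise linear function with $\psi(n)=g^{-n}$ at the integers. For real
$k\ge1$ define
\begin{equation}\label{rho}
\rho(s,k)=\frac gs+\frac gk\left(\sum_{m\ge1}\psi(mk)-\frac{2-s}s\right),
\qquad \rho(s,\infty)=\frac gs,\qquad
\rho_*(s)=\min_{1\le k\le\infty}\rho(s,k).
\end{equation}
We prove that
\[R^*=\max_{1\le s\le2}\rho_*(s)=1.50084\ldots,\]
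and that $R(s)=\rho_*(s)$ for all $s\in[1.963,2]$. In particular, the ratio $3/2$
cannot be achieved.

Formula (\ref{rho}) describes a geometric job sequence in which each job goes to
the slow machine with probability $1/k$. The series is the cost of pairs of jobs
that both go there, and it is smallest when these jobs are spaced as evenly as
possible. Most of our work is to show that no other job sequence is worse.

Several ingredients have precedents. Maintaining a distribution over schedules
subject to an invariant on expected loads is the method of Bartal et al.\
\cite{bfkv} and Seiden \cite{s00}. Bounding sums of the smallest loads by a
geometric profile comes from the preemptive algorithm of Chen, van Vliet and
Woeginger \cite{cvw}. Geometric sequences are standard in lower bounds
\cite{enssw,s97}, and the extremal role of evenly spaced zero-one sequences goes
back to Hajek \cite{h85}. Our proofs are self-contained.

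Section~\ref{generic} sets up a generic algorithm. Sections~\ref{small}
and~\ref{large} specialize it to $s\le3/2$ and $s\ge3/2$, and the latter section
also contains the lower bound. Section~\ref{worst} determines $R^*$, and
Section~\ref{conclude} remarks on what is left open. Routine numerical estimates
are in the Appendix.

\section{A generic randomized algorithm based on an overload budget}\label{generic}

Let $1\le s\le2$, and write $\alpha^+=\max\{0,\alpha\}$. The algorithm has two
real parameters $k\ge2$ and $\tau\in(0,1)$. Its \emph{state} is the distribution
of its current schedule. This distribution has finite support and depends only on
the jobs seen so far. We multiply probabilities by $k$ and call them
\emph{masses}. The \emph{mass of a job} is the mass of the schedules that put it
on the slow machine.

Let $P$ be the total size of the jobs so far, and let $X_1\ge X_2$ be the two
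largest sizes ($X_2=0$ if there is only one job). For a schedule, let $S$ be the
total size on the slow machine and let $u=gS-P$. Then $u\le sP$, and the makespan
is $\max\{P-S,sS\}=P-S+u^+$. We arrange the schedules along $(0,k]$ so that $S$ is
a non-decreasing step function, and put
\[L(t)=\int_0^tS,\qquad U(r)=\int_{k-r}^kS,\qquad Y=L(k)-P,\qquad W=\int_0^ku^+.\]
A job of size $x$ and mass $q$ increases $Y$ by $(q-1)x$. The algorithm keeps the
\emph{overload} $W$ within the \emph{budget}
\begin{equation}\label{budget}
N=Y+(s-1+\tau)P+D,\qquad\text{where }
D=\max\{0,\ (1-\tau)(gX_1-sP),\ gX_2-P\}.
\end{equation}
Primes denote values after the current job has been placed.

\medskip\hrule
\begin{algorithm}\label{alg}
{\sc Input}: A job sequence. {\sc Output}: A random schedule.
\begin{enumerate}
\item Put the first job on the slow machine with probability $1/k$.
\item For each later job do
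\item \quad give each schedule of the state a probability of using the slow
machine, so that the job has mass $q\ge1$ and $W'\le N'$;
\item \quad place the job using the probability given to the actual schedule.
\end{enumerate}
\end{algorithm}
\hrule\medskip

After the first job, $Y=0$ and $W=N=sP$. At all times $Y\ge0$. The choice in
Step~3 is specified in Sections~\ref{small} and~\ref{large}.

\begin{theorem}\label{th:ratio}
If Step~3 never fails, the competitive ratio of Algorithm~\ref{alg} is at most
$g(k-2+s+\tau)/(sk)$.
\end{theorem}
\begin{proof}
The expected makespan, multiplied by $k$, is $(k-1)P-Y+W\le(k-2+s+\tau)P+D$.
We have $\mathrm{OPT}\ge\max\{sP/g,X_1,sX_2\}$, where the last bound uses $s\le2$.
Hence $D\le s(g\,\mathrm{OPT}/s-P)$. The claim follows since $s\le k-2+s+\tau$.
\end{proof}

A state has \emph{type 1} if $gX_1>sP$, \emph{type 2} if $gX_2>P$, and
\emph{type 0} otherwise. The types are exclusive because $X_1+X_2\le P$. In these
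three cases let $V$ be $(gX_1-sP)/s$, $gX_2-P$ and $0$, respectively. Then
$V\le P/s$, and a new job of size $x$ satisfies
\begin{equation}\label{D}
D\le sV,\qquad D'\ge D(1-x/V)^+,\qquad D'\ge(1-\tau)(x-sP),
\end{equation}
where the middle bound is read as $0$ when $V=0$.

In type 1, a schedule is \emph{high} if it has the largest job on the slow machine.
In type 2, it is high if it has at least one of the two largest jobs there. The
other schedules are \emph{low}, and satisfy $S\le P-X_1$ and $S\le P-2X_2$,
respectively. Therefore
\begin{equation}\label{highlow}
\text{high schedules have $u\ge V$ and total mass $h\ge1$, and low schedules have $u\le-sV$.}
\end{equation}
Note that a job of size $x$ raises $u$ by $sx$ if it goes to the slow machine, and
lowers $u$ by $x$ otherwise.

\begin{lemma}\label{feasible}
Suppose that $W\le N$ and $gL(1)\le Y+g\tau P$. If $V>0$, suppose also that
$h\le k-1$ or $k\ge s+2$. If the next job goes to the slow machine exactly in the
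schedules of $(0,1]$, then $W'\le N'$.
\end{lemma}
\begin{proof}
Scale so that $P=1$, and let $x$ be the size of the job. If $x\ge s$, then
$W'=gL(1)+sx-1\le Y+g\tau+sx-1\le N'$ by (\ref{D}). On $[0,s]$, the overload $W'$
is convex in $x$, and $N'\ge Y+(s-1+\tau)(1+x)+D(1-x/V)^+$. This lower bound is
linear on $[0,V]$ and on $[V,s]$, and it is at least $W'$ at $x=0$ and $x=s$.

It remains to consider $x=V>0$. By (\ref{highlow}), $W'=W-hV$ if $h\le k-1$, and
$W'\le W+sV-(k-1)V$ otherwise. In both cases $W'\le N-V\le Y+(s-1+\tau)(1+V)$.
\end{proof}

\section{Small speed ratios}\label{small}

For $s\le3/2$ it suffices to give every job mass one and to keep the schedules
well spread. In this section only, we omit the term $gX_2-P$ from (\ref{budget})
and regard type 2 as type 0. The proofs of Theorem~\ref{th:ratio} and
Lemma~\ref{feasible} are unaffected.

\begin{theorem}\label{th:small}
If $1\le s\le3/2$, then $R(s)\le3/2$.
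\end{theorem}
\begin{proof}
Take $k=5/2$ and $\tau=(5-2s)/8\ge1/4$. The ratio in Theorem~\ref{th:ratio} is
$g(9+6s)/(20s)$, which is at most $3/2$ since $(s-1)(2s-3)\le0$. Put
$\nu=s-1+\tau$. We maintain $Y=0$ and $\nu P\le W\le N$, which hold after the
first job. Scale so that $P=1$, and let $\pi$ be the mass of the schedules with
$u>0$. From $u\le s$ and $g=\int gS\ge W+\pi$ we get $\nu/s\le\pi\le2-\tau$.

First, $L(1)\le\tau$. If $\pi\le3/2$, averaging over the schedules with $u\le0$
gives
\[L(1)\le\frac{2-\tau-\pi}{g(k-\pi)}\le\frac{2-\tau-\nu/s}{g(k-\nu/s)}
=\frac{1-\tau}{3s/2+1-\tau}\le\tau,\]
where the last step is $(2s-3)(14s-3)\le0$. If $\pi>3/2$, then
$gU(3/2)\ge\frac32(1+\nu/\pi)\ge\frac{3g}{2(2-\tau)}$, so $L(1)\le1/7$. By
Lemma~\ref{feasible}, using the slow machine on $(0,1]$ gives $W'\le N'$.

Second, using the slow machine on $(k-1,k]$ gives $W'\ge\nu P'$. Indeed, for a job
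of size $x$ we get $W'\ge W+\pi sx$ if $\pi\le1$, and $W'\ge W+sx-(\pi-1)x$ if
$\pi>1$. Both are at least $W+\nu x$.

Since $\nu P'\le N'$, some mixture of these two placements has
$\nu P'\le W'\le N'$.
\end{proof}

\section{Large speed ratios}\label{large}

In Sections~\ref{profile}--\ref{upper} we assume $3/2\le s\le2$ and $k\ge2s+1.8$,
and we prove $R(s)\le\rho(s,k)$. Put $d=k-g$. We will often use
\begin{equation}\label{consts}
d\ge s+0.8\ge2.3,\qquad g/d<1.09,\qquad g^2/d\le2s-0.2\le k-2.
\end{equation}
In Section~\ref{limit} we prove $R(s)\ge\rho_*(s)$.

\subsection{A geometric load profile}\label{profile}

For $0<t\le k$ define
\[\sigma(t)=s\sum_{m\ge1}g^{-\lfloor mk-t\rfloor-1},\qquad
\Phi(t)=\int_0^t\sigma,\qquad \Omega(r)=1-\Phi(k-r),\]
and choose $\tau=\Phi(1)=s\sum_{m\ge1}\psi(mk)$. The ratio in
Theorem~\ref{th:ratio} is then exactly $\rho(s,k)$.

The function $\sigma$ is non-decreasing, and $\Phi(k)=1$. Also
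$\sigma(t+1)=g\sigma(t)$ for $t\le k-1$, and $g\sigma(k-1+t)=s+\sigma(t)$ for
$t\le1$. Integration gives, for $t\le k-1$ and $r\le1$,
\begin{equation}\label{shift}
\Phi(t+1)=\tau+g\Phi(t),\qquad g\Phi(t)\le1-\tau,\qquad
g\Omega(r)=rs+\tau-\Phi(1-r).
\end{equation}
From $s+\sigma(1)=g\sigma(k)\ge g^4\sigma(1)$ we get
$\tau\le\sigma(1)\le s/(g^4-1)<0.04$. Consequently
\begin{equation}\label{sigma}
g\sigma(k)\le s+0.04,\qquad g\sigma(k-1)\le\frac{s+0.04}g\le0.68,\qquad
g\sigma(k-2)\le\frac14.
\end{equation}

Our main invariant says that the lightest schedules exceed this profile by no more
than the surplus $Y$ can pay for:
\begin{equation}\label{inv}
gL(t)\le gP\,\Phi(t)+\max\{t,1\}\,Y\qquad(0\le t\le k).
\end{equation}
To verify it we use the concave function
\[H(r)=gU(r)+(d-r)Y=gP+(k-r)Y-gL(k-r),\]
which has $H(0)\ge0$ and $H(k)=gP$. Inequality (\ref{inv}) at $t=k-r$ follows from
\begin{equation}\label{H}
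H(r)\ge gP\,\Omega(r).
\end{equation}

\begin{lemma}\label{points}
{\rm(i)} If $H(1)\ge(s+0.04)P$, then (\ref{H}) holds on $[0,1]$.

{\rm(ii)} Suppose that (\ref{H}) holds on $[0,1]$, that $H(2)\ge(s+0.72)P$, and
that $H(r_0)\ge gP$ for some $r_0\in[2,3.1]$. Then (\ref{inv}) holds.
\end{lemma}
\begin{proof}
By (\ref{sigma}), the slope of $g\Omega$ is at most $s+0.04$ on $[0,1]$, at most
$0.68$ on $[1,2]$, and at most $1/4$ afterwards. Part (i) follows by concavity.
For (ii), note that $g\Omega(1)=s+\tau\le s+0.04$. So on $[1,2]$ the function
$g\Omega$ lies below the segment from $s+\tau$ to $s+0.72$. On $[2,r_0]$ it lies
below the segment from $s+0.72$ to $g$, and on $[r_0,k]$ it is at most $g$. By
concavity, $H/P$ lies above all three segments.
\end{proof}

\subsection{Tight states}

Call a state \emph{tight} if $W=N$. Put $w=\min\{P,g(P-X_1)\}$, so that $w<P$
exactly in type 1. A tight state with enough surplus satisfies (\ref{inv}),
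whatever its history.

\begin{lemma}\label{tight}
Consider a tight state in which all jobs have mass at least one and
\begin{equation}\label{range}
\max S-\min S\le X_1.
\end{equation}
Then
\begin{equation}\label{aux}
u\ge0\text{ on }(k-1,k],\qquad
gL(k-2)\le\max\left\{gY,\ \frac{k-2}{k-1}(P+gY)\right\}.
\end{equation}
If moreover $dY\ge w$, then (\ref{inv}) holds.
\end{lemma}
\begin{proof}
Tightness and $D\ge(1-\tau)(P-w)$ give
\begin{equation}\label{min}
\int_0^k\min\{gS,P\}=g(P+Y)-N\le sY+P+w.
\end{equation}
Scale so that $P=1$, and let $\pi$ be the mass of the schedules with $u\ge0$.

We claim that $\pi\ge1$. This is clear if $gX_1\ge1$. Otherwise (\ref{range})
gives $u<\alpha$ for all schedules, where $\alpha=g\min S$. If $\pi<1$, then
$1>\alpha>W\ge Y+s-1$. The integral in (\ref{min}) would then exceed
$k(Y+s-1)\ge sY+2$, which is impossible.

It now follows from (\ref{min}) and monotonicity that
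\begin{equation}\label{lowpart}
gL(t)\le t\,\frac{sY+w}{k-1}\qquad(t\le k-\pi).
\end{equation}
Inequality (\ref{min}) also gives $\pi\le sY+2$. Hence
$W\ge Y+s-1\ge\pi(s-1)/2$, and
\begin{equation}\label{highpart}
gU(r)\ge r(1+W/\pi)\ge rg/2\qquad(r\le\pi).
\end{equation}
The second part of (\ref{aux}) follows from (\ref{lowpart}) if $\pi\le2$, and from
(\ref{highpart}) if $\pi>2$.

Suppose $dY\ge w$, so that $sY+w\le(k-1)Y$. The same two inequalities give
$H(2)\ge g$. Also $(d-1)Y\ge0.56w$. In type 1 we have $gU(1)\ge gX_1=g-w$, so
$H(1)\ge g-0.44$. In the other types $w=1$, so $H(1)\ge g/2+0.56$. In either case
$H(1)\ge s+0.04$, and Lemma~\ref{points} applies with $r_0=2$.
\end{proof}

\subsection{The upper bound}\label{upper}

We implement Step~3 by the following rule. \emph{Put the job on the slow machine
exactly in the schedules of $(0,q]$, where $q\in[1,k]$ is as large as possible
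subject to $W'\le N'$.} Thus the slow machine is used in the schedules that have
used it least.

\begin{theorem}\label{th:large}
Let $3/2\le s\le2$ and $k\ge2s+1.8$. With the rule above, Algorithm~\ref{alg}
never fails and is $\rho(s,k)$-competitive.
\end{theorem}
\begin{proof}
We show by induction that (\ref{inv}), (\ref{range}) and (\ref{aux}) always hold.
After the first job the state is tight with $w=0$, so Lemma~\ref{tight} applies.

Consider a later job of size $x$, and scale so that $P=1$. By (\ref{inv}) at $t=1$
and Lemma~\ref{feasible}, the number $q$ exists. Adding $x$ to the smallest values
of $S$ preserves (\ref{range}). If $q=k$, then $u$ increases everywhere, $L(k-2)$
increases by $(k-2)x$ and $Y$ by $(k-1)x$, so (\ref{aux}) is preserved. If $q<k$,
the new state is tight and (\ref{aux}) follows from Lemma~\ref{tight}. It remains
to prove (\ref{inv}) for the new state. Write
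\[\varepsilon=q-1,\qquad z=\varepsilon x,\qquad \eta=s-x,\qquad a=gL(1),\]
so that $Y'=Y+z$, $P'=g-\eta$ and $a\le Y+g\tau$.

\paragraph{\sc Case 1.} $q\ge g+1$. Then $gL'(t)\le gL(t)+gtx\le gL(t)+tz$, and
(\ref{inv}) is preserved.

\bigskip
From now on $q<g+1<k-1$, so the new state is tight. The right derivative of
$W'-N'$ with respect to $q$ is $(u+sx)^+-(u-x)^+-x$, with $u$ evaluated just to
the right of $q$. It is positive by the maximality of $q$. Hence
\begin{equation}\label{margin}
gS\ge1-(s-1)x\quad\text{on }(q,k].
\end{equation}
By Lemma~\ref{tight} we are done if $dY'\ge w'$. Since $w'\le\min\{P',g\}$, we may
assume
\begin{equation}\label{poor}
Y'<\min\{P',g\}/d.
\end{equation}

\paragraph{\sc Case 2.} $x\le1/s$. Let $A=\int_0^q\min\{gS,1\}$. On $(0,q]$ the
value $u^+$ increases by at most $sx\min\{gS,1\}$. On $(k-1,k]$ it decreases by at
least $\min\{x,V\}$, by (\ref{highlow}). On the other hand, (\ref{D}) gives
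\[W'-W\ge N'-N\ge z+(s-1)x-s\min\{x,V\}.\]
Together these imply $A\ge\varepsilon/s$.

Now apply (\ref{min}) to the new state. For a schedule in $(0,q]$, concavity gives
$\min\{gS+gx,P'\}\ge gx+(1-sx)\min\{gS,1\}$. On $(q,k-1]$ we use (\ref{margin}),
and on $(k-1,k]$ we use $gS\ge1$ from (\ref{aux}). We obtain
\[sY'\ge qgx+(1-sx)\varepsilon/s+(k-1-q)\bigl(1-(s-1)x\bigr)+1-2(1+x).\]
For fixed $q$ the right side is linear in $x$. At $x=0$ it equals
$k-3-\varepsilon(1-1/s)\ge d-2+1/s\ge0.8>s/d$. At $x=1/s$ it equals
$1+q+(k-1-2g)/s\ge1.2>g/d$. So $sY'>s(1+x)/d$, contradicting (\ref{poor}).

\bigskip
In the remaining cases $x>1/s$, and we collect three facts for them. By
(\ref{poor}) and $P'<gx$, both $Y'$ and $\varepsilon$ are less than $1.09$. In
particular $q<k-2$.

First, (\ref{consts}) gives $gY<2s-0.2\le k-2$. So (\ref{aux}) implies
\begin{equation}\label{f}
gL(t)\le tf\quad(t\le k-2),\qquad\text{where }f=\frac{1+gY}{2s+0.8}\le1.
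\end{equation}

Second, every schedule in $(0,q]$ has $u'>0$. Put $c=(s-1)x-1$ and
$F=\int_q^k(u-x)^+$. Then $W'=gL(q)+q(sx-1)+F$, and $W'=N'$ reads
\begin{equation}\label{T}
gL(q)+\varepsilon c=Y+g\tau+\Delta,\qquad\text{where }\Delta=(1-\tau)\eta+D'-F.
\end{equation}

Third, for $r\le q$, the schedules of $(q-r,q]$ show that
\[H'(r)\ge\widehat H(r):=grx+gL(q)-gL(q-r)+(d-r)Y'.\]
Let $r\le1$. By (\ref{inv}) and (\ref{sigma}),
$gL(q-r)\le g\Phi(1-r)+\varepsilon/4+qY$. With (\ref{shift}) and (\ref{T}), this
yields
\[\widehat H(r)-gP'\Omega(r)\ge
\Delta-\eta\bigl(r-\tau+\Phi(1-r)\bigr)+(d-1)Y'-\varepsilon(c+Y+\tfrac14).\]
The factor multiplying $\eta$ lies in $[0,1-\tau]$. The last two terms sum to
$(d-1)Y+\varepsilon\bigl((d-s)x+\frac34-Y\bigr)$, which is at least $1.3Y+0.12z$
because $x>1/2$. Therefore
\begin{equation}\label{top}
\widehat H(r)-gP'\Omega(r)\ge\Delta-(1-\tau)\eta^++1.3Y+0.12z\qquad(0\le r\le1).
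\end{equation}

By (\ref{range}), every old schedule has $u\le\min\{s,a+s-w\}$. We distinguish
whether or not $x$ reaches this bound.

\paragraph{\sc Case 3.} $x>1/s$ and $x\ge\min\{s,a+s-w\}$. Then $F=0$, and
$\Delta\ge(1-\tau)\eta^+$ by (\ref{D}).

We first show $x\ge3/4$. From (\ref{T}) and (\ref{inv}) at $t=q$ we get
$\varepsilon(c+Y+\frac14)\ge\Delta$. Suppose $x<3/4$. As $x\ge s-1$, we have
$c<-7/16$. Also $Y<0.77$ by (\ref{poor}), and $\Delta\ge0.72$. Hence
$0.59\varepsilon\ge0.72$, contradicting $\varepsilon<1.09$.

\medskip\noindent{\sc Case 3.1.} $t\ge k-q$. By (\ref{top}),
$\widehat H\ge gP'\Omega$ on $[0,1]$. On $[1,q]$ the slope of $\widehat H$ is at
least
\[gx-Y'\ge(3g/7-1/d)P'\ge(s+0.04)P'/g,\]
since $3g/7+0.96/g>1.45>1+1/d$. By (\ref{sigma}), this is at least the slope of
$gP'\Omega$. So (\ref{H}) holds on $[0,q]$ for the new state.

\medskip\noindent{\sc Case 3.2.} $t<k-q$. The schedules of $(q,q+t]$ keep their
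slow loads, so $L'(t)\le L(t+q)-L(q)$. By (\ref{inv}) and (\ref{shift}),
\[gL(t+q)\le g\tau+g^2\Phi(t)+\varepsilon g\sigma(t+q)+(t+q)Y.\]
Here $g^2\Phi(t)=gP'\Phi(t)+g\eta\Phi(t)\le gP'\Phi(t)+\Delta$. Using (\ref{T}),
we get
\[gL'(t)\le gP'\Phi(t)+tY+\varepsilon\bigl(Y+c+g\sigma(t+q)\bigr).\]
So it is enough to have
\begin{equation}\label{need}
Y+c+g\sigma(t+q)\le\max\{t,1\}\,x.
\end{equation}

If $t+q>k-1$, then $tx>(k-2)x-z$, and (\ref{need}) follows from
$Y'+s-0.96\le dx$. This holds by (\ref{poor}), because
$(d-1/d)x\ge\frac34(s+0.36)\ge s-0.96+1/d$.

If $k-2<t+q\le k-1$, then $tx>(k-3)x-z$, and (\ref{need}) follows from
$Y'\le0.32+(d-1)x$. This holds because $Y'<0.44(1+x)$.

If $t+q\le k-2$ and $(s-0.2)Y\le1$, then $Y\le\frac34(3-s)$. So
$Y+c+\frac14\le\frac34(2-s)+(s-1)x\le x$, which gives (\ref{need}).

If $t+q\le k-2$ and $(s-0.2)Y>1$, then $f\le Y$. Here (\ref{f}) and (\ref{T}) give
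(\ref{inv}) directly:
\[gL'(t)\le(t+q)f-Y+\varepsilon c\le tY+\varepsilon(f+c)\le tY'.\]

\paragraph{\sc Case 4.} $1/s<x<\min\{s,a+s-w\}$, and the old state has type 0 or
2. Then $w=1$ and $D=V$.

In type 2 the high schedules have mass at least two. To see this, consider the
arrival of the later of the two largest jobs. At that time, schedules with the
earlier one on the slow machine had $S\ge X_2>1/g$, and the others had
$S\le1-2X_2<1/g$. So the rule used the latter schedules first, and each of the two
jobs has mass at least one.

Put $M=Y+s-1+g\tau$. In both types, $\int(u-V)^+\le N-2V\le M-V$. Also $u\le M$
and $V\le x<M$. Since $(u-x)^+\le\frac{M-x}{M-V}(u-V)^+$, we get $F\le M-x$. Put
$y=1-f\in[0,0.8]$. Then (\ref{f}) and (\ref{T}) give
\[\varepsilon\bigl((s-1)x-y\bigr)\ge y-\tau\eta.\]
As $x<2$, it follows that $z\ge\mu(y-\tau\eta)$, where $\mu=4/3$ if $s\le7/4$ and
$\mu=1+y/2$ otherwise. Moreover $\eta>1-a\ge y$, and $Y\ge(2s-0.2)/g-1.6y$. Using
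$P'/d\le g/(s+0.8)-\eta/2.8$ and $\mu\tau\le0.056$, we obtain
\[Y'-P'/d\ge\kappa+(\mu-1.3)y,\qquad\text{where }
\kappa=\frac{2s-0.2}g-\frac g{s+0.8}.\]
The number $\kappa$ increases with $s$. It exceeds $0.03$ at $s=3/2$ and $0.12$ at
$s=7/4$. The term $(\mu-1.3)y$ is nonnegative if $s\le7/4$, and equals
$y^2/2-0.3y\ge-0.045$ otherwise. Thus $Y'>P'/d$, contradicting (\ref{poor}).

\paragraph{\sc Case 5.} $1/s<x<\min\{s,a+s-w\}$, and the old state has type 1.
Write $X=X_1$. Now $gX=g-w$ and $N=Y+s-w+\tau w$. High schedules have $u\ge s-w$,
and low schedules have $gS\le w$.

If $h\ge k-q$, then $Y'\ge(k-q)X-1+z\ge(k-1)\min\{X,x\}-1\ge1.28$, contradicting
(\ref{poor}). So the schedules of $(0,q]$, and some beyond $q$, are low. With
(\ref{margin}), this gives
\begin{equation}\label{five}
gL(q)\le a+\varepsilon,\qquad w\ge1-(s-1)x,\qquad F\le N-\min\{x,s-w\}.
\end{equation}

Put $B=w+D'$. We claim that the right side of (\ref{T}) is at least $0.96B$. If
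$x\le s-w$, then (\ref{five}) shows that it is at least $B+\tau(g-\eta-w)\ge B$.
Otherwise $\eta<w$. Both $N$ and all values of $u$ are at most $M=Y+s-w+g\tau$,
and $x<M$. So $F\le W(1-x/M)\le M-x$, and the right side of (\ref{T}) is at least
$B-\tau\eta\ge0.96B$.

By the claim and (\ref{five}), $(s-1)z+a\ge0.96B$. Also $g(1+Y)\ge(k-1)a+gX$, so
$a\le(w+gY)/(k-1)\le0.27B+0.66Y$. We record
\begin{equation}\label{B}
(s-1)z+a-w\ge-0.04B,\qquad Y'\ge(s-1)z+0.66Y\ge0.69B.
\end{equation}
We now check the three conditions of Lemma~\ref{points}(ii) for the new state.
Note that $D'\ge g\min\{x,X\}-P'$ by (\ref{budget}).

If $x\ge X$, then $D'\ge(\eta-w)^+$, so $F-D'\le Y+\tau w$ by (\ref{five}). By
(\ref{B}), $1.3Y+0.12z\ge Y+0.08B\ge Y+\tau w$. So (\ref{top}) gives (\ref{H}) on
$[0,1]$. If $x<X$, then $P'<2$, and $B\ge w+sx-1\ge x>1/2$ by (\ref{five}). Here
$gX-sP'=1-w-sx\ge-B$, and $(d-1)Y'\ge1.8\bigl((s-1)z+0.66Y\bigr)\ge1.24B$. Hence
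\[H'(1)\ge gX+(d-1)Y'\ge sP'+0.12\ge(s+0.04)P',\]
and Lemma~\ref{points}(i) gives (\ref{H}) on $[0,1]$.

Finally, combine a unit mass of high schedules with $(0,1]$ and with $(0,q]$,
respectively. Using $gx+gX=gP'-w$, (\ref{B}), (\ref{poor}) and
$\varepsilon Y'\le\varepsilon P'/d\le1.09z$, we get
\begin{align*}
H'(2)&\ge gP'-w+a+(d-2)Y'\ge gP'-0.04B-0.2Y'\ge gP'-0.26Y'\ge(s+0.72)P',\\
H'(q+1)&\ge gP'-w+a+gz+(d-2-\varepsilon)Y'\ge gP'-0.04B+0.3Y'\ge gP'.
\end{align*}
Lemma~\ref{points}(ii) applies with $r_0=q+1$.

\bigskip
This completes the induction. The ratio follows from Theorem~\ref{th:ratio}.
\end{proof}

\subsection{The limitation of randomization}\label{limit}

The next bound applies to every randomized algorithm. It remains valid if an
additive constant is allowed in the definition of competitiveness.

\begin{theorem}\label{th:lower}
If $1\le s\le2$, then $R(s)\ge\rho_*(s)$.
\end{theorem}
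\begin{proof}
Consider the jobs $x_0=1$ and $x_n=sg^{n-1}$ for $1\le n\le T$. After job $n\ge1$,
the total size is $g^n$ and the optimal makespan is $x_n$. Fix any assignment of
these jobs. Let $Z_n\in\{0,1\}$ indicate that job $n$ is on the slow machine, and
let $K=\sum_{n=1}^TZ_n$. If $S_n$ is the size on the slow machine after job $n$,
the makespan at that time is $C_n\ge g^n-S_n+Z_n(gS_n-g^n)$. Since
$\sum_{n=1}^TS_n/x_n\le Kg/s+O(1)$, we get
\[\sum_{n=1}^T\frac{C_n}{x_n}\ge\frac{Tg}s-\frac{Kg(2-s)}s
+g\sum_{1\le j<n\le T}Z_jZ_n\,g^{j-n}-O(1),\]
where the constants depend only on $s$.

Suppose $K>0$. Let $p_1<\dots<p_K$ be the indices $n\ge1$ with $Z_n=1$, and extend
them by $p_{i+K}=p_i+T$. For each $m\ge1$, the distances $p_{i+m}-p_i$ with
$1\le i\le K$ have average $mT/K$. As $\psi$ is convex,
\[\sum_{m\ge1}\sum_{i=1}^Kg^{-(p_{i+m}-p_i)}\ge K\sum_{m\ge1}\psi(mT/K).\]
The pairs with $p_{i+m}>T$ contribute at most $\sum_{\ell\ge1}\ell g^{-\ell}=O(1)$
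to the left side. Therefore
\[\sum_{n=1}^TC_n/x_n\ge T\rho(s,T/K)-O(1)\ge T\rho_*(s)-O(1),\]
and this also holds for $K=0$. For a $\gamma$-competitive algorithm, the
expectation of the left side is at most $\gamma T+O(1)$. Letting $T\to\infty$
gives $\gamma\ge\rho_*(s)$.
\end{proof}

\section{The worst speed ratio}\label{worst}

The function $\rho$ is jointly continuous in $s$ and $\lambda=1/k\in[0,1]$. It is
convex in $\lambda$, because each term $\lambda\psi(m/\lambda)$ is. For fixed
$k\ge2$ it is also convex in $s$, as is seen from
\[\rho(s,k)=\left(1+\frac1s\right)\left(1-\frac2k\right)+\frac gk
+\frac1k\sum_{m\ge1}g\,\psi(mk).\]

\begin{theorem}\label{th:main}
We have $R^*=\max_{1\le s\le2}\rho_*(s)$ and $1.50084<R^*<1.50085$. Moreover,
$R(s)=\rho_*(s)$ for every $s\in[1.963,2]$.
\end{theorem}
\begin{proof}
Let $\bar s=1.9628$. The following estimates are verified in Appendix~\ref{apx}.
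\begin{itemize}
\item[(a)] $\rho(s,2s+1.8)<1.50084$ for $s\in[1.5,1.94]$, and
$\rho(1.94,5.75)<1.50084$.
\item[(b)] For $s\in[1.963,2]$, the minimum of $\rho(s,\cdot)$ is attained at some
$k\in[6,\infty]$.
\item[(c)] $1.50084<\rho_*(\bar s)\le\rho(\bar s,5.75)\le\rho(\bar s,6)<1.50085$,
and $\rho(2,6)<1.5007$.
\end{itemize}
Putting every job on the fast machine gives $R(s)\le g/s=\rho(s,\infty)$. So the
last assertion follows from (b) and Theorems~\ref{th:large} and~\ref{th:lower}.

Let $\rho^*=\max_{1\le s\le2}\rho_*(s)$. By Theorem~\ref{th:lower} and (c),
$R^*\ge\rho^*>1.50084$. We show that $R(s)\le\rho^*$ for every $s$. For $s\le3/2$
and for $s\ge2$ we have $R(s)\le3/2$. For $s\in[1.5,1.94]$ we use (a) and
Theorem~\ref{th:large}. The range $[1.963,2]$ has just been settled.

Let $s\in(1.94,1.963)$, so that $5.75\ge2s+1.8$. If $\rho(s,\cdot)$ has a
minimizer $k\ge5.75$, then $R(s)=\rho_*(s)$. Otherwise consider the continuous
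function
\[v\mapsto\min_{k\ge5.75}\rho(v,k)-\min_{k\le5.75}\rho(v,k).\]
It is positive at $s$, and by (b) it is nonpositive at $1.963$. So it vanishes at
some $s_0\in(s,1.963]$. Convexity in $\lambda$ gives $\rho(s_0,5.75)=\rho_*(s_0)$.
By convexity in $s$ and (a),
\[R(s)\le\rho(s,5.75)\le\max\{\rho(1.94,5.75),\rho_*(s_0)\}\le\rho^*.\]
Hence $R^*=\rho^*$. For the bound $R^*<1.50085$, take $k=5.75$ on $[1.94,\bar s]$
and $k=6$ on $[\bar s,2]$, and apply convexity in $s$ with (a) and (c).
\end{proof}

\section{Concluding remark}\label{conclude}

The excess of $R^*$ over $3/2$ comes entirely from the series in (\ref{rho}).
Without it, the choice $k=2g$ would give exactly $3/2$ for every $s$. Negative
dependence keeps jobs that are close in the sequence from sharing the slow
machine, but it cannot separate all pairs. We have not determined $R(s)$ for each
individual $s\in(1,1.963)$, and that question remains open.

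\appendix
\section*{Appendix}
\section{Details omitted in the proof of Theorem~\ref{th:main}}\label{apx}

Successive terms of $\sum_m\psi(mk)$ decrease by a factor of at least
$g^{\lfloor k\rfloor}$, so three terms give the accuracy needed below.

\paragraph{\sc Estimate (a).} Let $k=2s+1.8$ and
$\theta(s)=sg\sum_m\psi(mk)$. Substitution in (\ref{rho}) gives
\[\rho(s,2s+1.8)-\frac32=\frac{\theta(s)-(2-s)/10}{s(2s+1.8)}.\]
The function $\theta$ is decreasing, because $\psi$ is decreasing and $sg^{1-n}$
decreases in $s$ for $n\ge4$. So on each interval $[s_1,s_2]$ of Table~\ref{tb},
the right side is at most
$\bigl(\theta(s_1)-(2-s_2)/10\bigr)/\bigl(s_1(2s_1+1.8)\bigr)$. The last row of
the table bounds this quantity. Direct evaluation gives
$\rho(1.94,5.75)=1.500828\ldots$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccccccc}
\hline
$s_1$&1.50&1.55&1.63&1.73&1.81&1.86&1.90&1.92&1.93\\
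$s_2$&1.55&1.63&1.73&1.81&1.86&1.90&1.92&1.93&1.94\\\hline
$\theta(s_1)\le$&.0506&.0428&.0331&.0262&.0213&.0185&.0164&.0154&.0149\\
$10^5(\rho-3/2)\le$&78&77&74&80&75&83&79&78&82\\\hline
\end{tabular}
\caption{Upper bounds on $\rho(s,2s+1.8)$ for $s\in[s_1,s_2]$.}\label{tb}
\end{table}

\paragraph{\sc Estimate (b).} The left derivative of $\rho$ with respect to
$\lambda=1/k$ is
\begin{equation}\label{der}
g\left(\sum_{m\ge1}\frac{\lfloor mk\rfloor s+g}{g^{\lfloor mk\rfloor+1}}
-\frac{2-s}s\right).
\end{equation}
For $k<6$ the series is at least $(6s+1)/g^6$. At $s=1.963$ we have
$(6s+1)/g^6>0.01888$ and $(2-s)/s<0.01885$. On $[1.963,2]$ the former function has
derivative at least $-0.04$, and the latter at most $-0.5$. So (\ref{der}) is
positive for all $k<6$.

\paragraph{\sc Estimate (c).} At $s=\bar s$ we have $(2-s)/s=0.0189525\ldots$ and
\[\rho(\bar s,6)=\frac gs+\frac g6\left(\frac1{g^6-1}-\frac{2-s}s\right)
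=1.5008486\ldots.\]
The series in (\ref{der}) is less than $0.018944$ for $k\ge5.75$, more than
$0.018888$ for $k<6$, and more than $0.04$ for $k<5$. So (\ref{der}) is negative
for $k\ge5.75$, at least $-0.0002$ for $k<6$, and positive for $k<5$. It follows
that $\rho(\bar s,5.75)\le\rho(\bar s,6)$ and
\[\rho_*(\bar s)\ge\rho(\bar s,6)-0.0002\left(\frac15-\frac16\right)>1.50084.\]
Finally, $\rho(2,6)=3/2+1/1456<1.5007$.

\end{document}
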